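\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks]{hyperref}
\usepackage{indentfirst}
\usepackage[a4paper]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\no}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\rad}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\res}[2]{\mathbf{O}^{#1}(#2)}
\newcommand{\ibr}[1]{\op{IBr}(#1)}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{\bf On abelian Sylow subgroups and the Brauer character table}
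\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $p$ and $q$ be distinct primes. G. Navarro asked whether the $p$-Brauer character table of a finite group determines if its Sylow $q$-subgroups are abelian, and B. Sambale showed that it does when $q\notin\{3,5\}$. We prove that the answer is affirmative for all $p$ and $q$, by means of an explicit criterion. We also show that the same table determines the isomorphism type of an abelian Sylow $q$-subgroup. As a consequence, if $p\notin\pi$, it determines the existence and the isomorphism type of abelian Hall $\pi$-subgroups.
\end{abstract}

\section{Introduction}

Throughout, ``group'' means finite group. Problem 12 of R. Brauer's list \cite{Br} asks how much the character table of a group $G$ knows about a Sylow $q$-subgroup $Q$, and in particular whether it decides if $Q$ is abelian. A.R. Camina and M. Herzog \cite{CH} settled the case $q=2$. W. Kimmerle and R. Sandling \cite{KS} gave a positive answer for all primes, and they also recovered the isomorphism type of an abelian $Q$. Explicit criteria came later. If $Q$ is abelian, then clearly
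\begin{equation}
\label{central}
q \text{ does not divide } \abs{x^G} \text{ for any $q$-element } x\in G.
\end{equation}
G. Navarro and P.H. Tiep \cite{NT} proved the converse for $q\notin\{3,5\}$. For $q\in\{3,5\}$ the converse is false, and Navarro, R. Solomon and Tiep \cite{NST} repaired it by adding a condition on the character degrees in the principal $q$-block.

Now fix a prime $p\neq q$, and replace the ordinary table by the table of irreducible $p$-Brauer characters. This table carries less information in several respects: for instance, it does not determine $\abs{G}$. Navarro asked in \cite[Question C]{N2} whether it still decides if $Q$ is abelian. B. Sambale \cite{Sa} proved that it determines the $p'$-parts of the centraliser orders of the $p$-regular elements. Thus it detects (\ref{central}), and this gave him a partial answer, namely for $q\notin\{3,5\}$. In this paper we answer the question for all primes.

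\begin{theoremletters}
\label{teoA}
Let $p$ and $q$ be distinct primes. The $p$-Brauer character table of a group $G$ determines whether the Sylow $q$-subgroups of $G$ are abelian.
\end{theoremletters}

Neither of the known solutions for the ordinary table carries over to $q\in\{3,5\}$. The one in \cite{NST} uses the ordinary characters of the principal $q$-block. The one in \cite{KS} rests on the identification of the chief factors of $G$, which starts from their orders (see \cite{KLST}), and here only the $p'$-parts of these orders are at hand. We keep the idea of looking at chief factors, but we make up for the missing $p$-part with the fields of values of the $q$-elements which lie in them.

To state the resulting criterion, we define the following families of simple groups:
$$\E_3=\{\,Ru,\ J_4,\ {}^2F_4(2^f)' \text{ with } \gcd(f,6)=1\,\},\qquad \E_5=\{\,Th\,\},$$
and $\E_q=\emptyset$ for any other prime $q$. For a $p$-regular element $x$ of a group $X$, we write $\QQ(x)$ for the field generated by the entries in the column of $x$ in the $p$-Brauer character table of $X$.

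\begin{theoremletters}
\label{teoB}
Let $p$ and $q$ be distinct primes. A group $G$ has abelian Sylow $q$-subgroups if and only if it satisfies \emph{(\ref{central})} and no chief factor $M/K$ of $G$ has both of the following properties:
\begin{enumerate}
\item[\emph{(a)}] $q$ does not divide $\abs{\QQ(x):\QQ}$ for any $q$-element $x\in M/K$, where the fields are computed in $G/K$.
\item[\emph{(b)}] $\abs{M/K}_{p'}=(\abs{S}_{p'})^n$ for some $S\in\E_q$ and some integer $n\geq 1$.
\end{enumerate}
\end{theoremletters}

Once $Q$ is known to be abelian, the table tells us which abelian group it is. This is not covered by \cite{Sa} for any prime $q$.

\begin{theoremletters}
\label{teoC}
Let $p$ and $q$ be distinct primes, and let $G$ and $H$ be groups with the same $p$-Brauer character table. If a Sylow $q$-subgroup of $G$ is abelian, then it is isomorphic to a Sylow $q$-subgroup of $H$.
\end{theoremletters}

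The corresponding statement for Hall subgroups is Corollary \ref{hall}. The hypothesis $q\neq p$ cannot be dropped, even for groups with $\rad{p}{G}=1$, as Example \ref{samep} shows. All three theorems depend on the classification of finite simple groups. We leave open whether the $p$-Brauer character table determines the non-abelian composition factors of a group.

\section{Preliminaries}

From now on, $p$ and $q$ are distinct primes, and all Brauer characters are taken for the prime $p$. The set of irreducible Brauer characters of $G$ is $\ibr{G}$, and $M^{\circ}$ is the set of $p$-regular elements of a subgroup $M$. We write $R$ for the ring of algebraic integers and $\Phi_i$ for the $i$th cyclotomic polynomial. Our references for ordinary and modular characters are \cite{Is} and \cite{N1}, and the orders and the Sylow structure of the sporadic groups and of the Tits group are taken from \cite{Atlas}.

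We say that $G$ and $H$ have \emph{the same Brauer table} if there are a bijection $\varphi\mapsto\varphi^*$ from $\ibr{G}$ to $\ibr{H}$ and a bijection $x^G\mapsto (x^*)^H$ between their $p$-regular classes such that $\varphi^*(x^*)=\varphi(x)$ for all $\varphi$ and $x$. In this situation $\varphi(1)=\varphi^*(1^*)\leq\varphi^*(1)$. By symmetry equality holds for all $\varphi$, and so $1^*=1$.

The first two lemmas are due to Navarro and to Sambale, respectively. Their proofs are short and we include them.

\begin{lemma}\emph{\cite[Theorem B]{N2}}
\label{qelements}
The Brauer table of $G$ determines which of its columns belong to $q$-elements.
\end{lemma}

\begin{proof}
Let $\mathfrak{q}$ be a maximal ideal of $R$ containing $q$. By \cite[Theorem 8.20]{Is}, $x$ is a $q$-element if and only if $\chi(x)\equiv\chi(1)\pmod{\mathfrak{q}}$ for all $\chi\in\op{Irr}(G)$. The restrictions of the ordinary characters to $G^{\circ}$ span the same $\mathbb{Z}$-module as $\ibr{G}$. So, for $x\in G^{\circ}$, the condition is equivalent to $\varphi(x)\equiv\varphi(1)\pmod{\mathfrak{q}}$ for all $\varphi\in\ibr{G}$.
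\end{proof}

\begin{lemma}\emph{\cite[Theorem 18]{Sa}}
\label{sambale}
The Brauer table of $G$ determines $\abs{\ce{G}{x}}_{p'}$ for every $x\in G^{\circ}$. In particular, it determines $\abs{G}_{p'}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $R[1/p]$-span of $\ibr{G}$, and let $\delta$ be the characteristic function of $x^G$. The projective indecomposable characters $\Psi$ form the basis dual to $\ibr{G}$. Hence, for a positive integer $c$, we have $c\delta\in\Lambda$ if and only if $c\,\overline{\Psi(x)}/\abs{\ce{G}{x}}\in R[1/p]$ for all $\Psi$. The determinant of the Cartan matrix is a power of $p$, so the trivial Brauer character is a $\mathbb{Z}[1/p]$-linear combination of the $\Psi$ on $G^{\circ}$. Therefore the numbers $\overline{\Psi(x)}$ generate the unit ideal of $R[1/p]$. It follows that $\abs{\ce{G}{x}}_{p'}$ is the least $c$ with $c\delta\in\Lambda$.
\end{proof}

\begin{lemma}
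\label{orders}
Let $x\neq 1$ be a $q$-element of $G$.

\emph{(a)} If $o(x)=q$, then $q$ does not divide $\abs{\QQ(x):\QQ}$.

\emph{(b)} If $G$ has abelian Sylow $q$-subgroups, then $o(x)=q\cdot\abs{\QQ(x):\QQ}_q$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a root of unity of order $o(x)$. The automorphism $\zeta\mapsto\zeta^k$ of $\QQ(\zeta)$ sends $\varphi(x)$ to $\varphi(x^k)$, and $\ibr{G}$ separates the $p$-regular classes. Thus $\op{Gal}(\QQ(\zeta)/\QQ(x))\cong\no{G}{\langle x\rangle}/\ce{G}{x}$. In case (b) this is a $q'$-group. Both claims now follow from $\abs{\QQ(\zeta):\QQ}=(q-1)\,o(x)/q$.
\end{proof}

We need two structural results from the literature. Note that a Sylow $q$-subgroup of $G$ is isomorphic to one of $\res{q'}{G/\rad{q'}{G}}$.

\begin{theorem}\emph{\cite{NST}}
\label{nst}
If $G$ satisfies \emph{(\ref{central})}, then $\res{q'}{G/\rad{q'}{G}}$ is the direct product of a group with abelian Sylow $q$-subgroups and some (possibly no) members of $\E_q$.
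\end{theorem}

\begin{theorem}\emph{\cite[Theorem 2.1]{KS}}
\label{ks}
If $G$ has abelian Sylow $q$-subgroups, then $\res{q'}{G/\rad{q'}{G}}$ is the direct product of an abelian $q$-group and some (possibly no) non-abelian simple groups.
\end{theorem}

The orders of the members of $\E_3$ and $\E_5$ are as follows, where $s=2^f$ with $f\geq 5$:
\begin{align*}
\abs{Ru}&=2^{14}\cdot3^3\cdot5^3\cdot7\cdot13\cdot29,\\
\abs{J_4}&=2^{21}\cdot3^3\cdot5\cdot7\cdot11^3\cdot23\cdot29\cdot31\cdot37\cdot43,\\
\abs{{}^2F_4(2)'}&=2^{11}\cdot3^3\cdot5^2\cdot13,\\
\abs{{}^2F_4(s)}&=s^{12}(s-1)^2(s+1)^2(s^2+1)^2(s^2-s+1)(s^4-s^2+1),\\
\abs{Th}&=2^{15}\cdot3^{10}\cdot5^3\cdot7^2\cdot13\cdot19\cdot31.
\end{align*}
A Sylow $q$-subgroup of any $S\in\E_q$ is extraspecial of order $q^3$ and exponent $q$. For ${}^2F_4(s)$, observe that $(s+1)_3=(s^2-s+1)_3=3$, so the subgroup ${}^2F_4(2)'$ contains a Sylow $3$-subgroup.

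The last lemma of this section collects known facts about abelian Sylow subgroups of simple groups.

\begin{lemma}
\label{simple}
Let $T$ be a non-abelian simple group with a non-trivial abelian Sylow $q$-subgroup $Q$. Then $Q$ is homocyclic. Suppose in addition that $q\in\{3,5\}$ and that $Q$ is elementary abelian of order $q^{3j}$. Then either $T\cong\op{PSL}_2(q^{3j})$, or $q=5$, $j=1$ and one of the following holds:
\begin{enumerate}
\item[\emph{(i)}] $T$ is an alternating group of degree between $15$ and $19$.
\item[\emph{(ii)}] There is a power $t\equiv\pm1\pmod 5$ of a prime $\ell$ such that $\abs{T}_{\ell}=t^N$ with $N\geq6$, and the odd part of $t^2+1$ divides $\abs{T}$.
\item[\emph{(iii)}] For some prime power $t$, each prime modulo which $t$ has order $5$, $8$ or $10$ divides $\abs{T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q=2$, then $Q$ is elementary abelian by \cite{Wa}. So let $q$ be odd.

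If $T$ is sporadic or the Tits group, then $Q$ is elementary abelian of rank at most $2$, except that the rank is $4$ for $T=O'N$ and $q=3$. If $T$ is alternating of degree $n$, then $n<q^2$ and $Q$ is elementary abelian of rank $\lfloor n/q\rfloor\leq q-1$, which leads to (i). If $T$ is of Lie type in characteristic $q$, then $T=\op{PSL}_2(q^k)$ and $Q$ is elementary abelian of rank $k$. If $T$ is a Suzuki or Ree group in another characteristic, then $Q$ is homocyclic of rank at most $2$.

In the remaining case $T$ is of Lie type over a field of $t$ elements, in characteristic $\ell\neq q$, and
$$\abs{T}=\frac1d\,t^N\prod_i\Phi_i(t)^{a_i},$$
where every prime divisor of $d$ divides $t^2-1$. Let $e$ be the order of $t$ modulo $q$. We use the description of the Sylow subgroups in \cite[Theorem 4.10.2]{GLS} (see also \cite[Section 2]{Ma}). Since $Q$ is abelian, either $a_{qe}=0$ and $Q$ is homocyclic of rank $a_e$, or else $q=3$, $T$ is $\op{PSL}_3(t)$ or $\op{PSU}_3(t)$, and $Q\cong C_3\times C_3$. This proves the first assertion.

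For the second, we may assume that $a_{qe}=0$ and $a_e=3j$. By the order formulae, $a_{qe}=0$ implies $a_e\leq2$ if $q=3$, and $a_e\leq4$ if $q=5$. Hence $q=5$ and $a_e=3$, which leaves the following types:
$$
\begin{array}{c|l}
e & \text{type of } T\\ \hline
1 & A_3,\ B_3,\ C_3,\ {}^2A_5,\ {}^2A_6,\ {}^2D_4\\
2 & {}^2A_3,\ B_3,\ C_3,\ A_5,\ A_6,\ {}^2D_4\\
4 & A_n \text{ and } {}^2A_n\ (11\leq n\leq14),\ B_6,\ B_7,\ C_6,\ C_7,\ D_7,\ {}^2D_6,\ {}^2D_7,\ {}^2D_8
\end{array}
$$
In the first two rows $N\geq6$ and $a_4>0$, so (ii) holds. In the last row $a_5$, $a_8$ and $a_{10}$ are positive, so (iii) holds.
\end{proof}

\section{Chief factors in the Brauer table}

A normal subgroup $K$ of $G$ will be called \emph{saturated} if $\rad{p}{G/K}=1$. Given any $M\unlhd G$, define $\widehat M$ by $\widehat M/M=\rad{p}{G/M}$. This is the smallest saturated subgroup containing $M$, and it has the same $p$-regular elements as $M$.

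If $K$ is saturated and $M\unlhd G$, then $M\leq K$ if and only if $M^{\circ}\subseteq K$, because the latter makes $MK/K$ a normal $p$-subgroup of $G/K$. In particular, a saturated subgroup is determined by its $p$-regular elements.

For $\varphi\in\ibr{G}$, let $\ker\varphi$ be the kernel of a modular representation affording $\varphi$. An element $x\in G^{\circ}$ lies in $\ker\varphi$ if and only if $\varphi(x)=\varphi(1)$. For any group $X$, the intersection of the kernels of the members of $\ibr{X}$ is $\rad{p}{X}$. So the saturated subgroups of $G$ are exactly the intersections of kernels of irreducible Brauer characters.

\begin{proposition}
\label{lattice}
Let $G$ and $H$ have the same Brauer table. Then there is an isomorphism $K\mapsto K^*$ between their posets of saturated subgroups with the following properties:
\begin{enumerate}
\item[\emph{(a)}] For $x\in G^{\circ}$, we have $x\in K$ if and only if $x^*\in K^*$.
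\item[\emph{(b)}] $G/K$ and $H/K^*$ have the same Brauer table, with the class of $xK$ corresponding to the class of $x^*K^*$ for each $x\in G^{\circ}$.
\item[\emph{(c)}] $\abs{K}_{p'}=\abs{K^*}_{p'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K^*$ be the intersection of the subgroups $\ker\varphi^*$ for those $\varphi\in\ibr{G}$ with $K\leq\ker\varphi$. Then $K^*$ is saturated, and (a) holds because $\varphi(x)=\varphi(1)$ is equivalent to $\varphi^*(x^*)=\varphi^*(1)$. Inclusions between saturated subgroups are decided by their $p$-regular elements, and the construction is symmetric in $G$ and $H$. Hence $K\mapsto K^*$ is an isomorphism of posets.

In particular, $K\leq\ker\varphi$ if and only if $K^*\leq\ker\varphi^*$, so $\ibr{G/K}$ corresponds to $\ibr{H/K^*}$. Every $p$-regular class of $G/K$ is the image of a $p$-regular class of $G$, and two such classes have the same image precisely when all the members of $\ibr{G/K}$ agree on them. This gives (b). Finally, (c) follows from Lemma \ref{sambale} applied to $G$ and to $G/K$.
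\end{proof}

\begin{proposition}
\label{chief}
Let $G$ and $H$ have the same Brauer table. Then there are chief series of $G$ and of $H$ whose factors which are not $p$-groups can be listed as $M_i/K_i$ and $L_i/K_i^*$ $(1\leq i\leq r)$, respectively, in such a way that each $K_i$ is saturated and:
\begin{enumerate}
\item[\emph{(a)}] $\abs{M_i/K_i}_{p'}=\abs{L_i/K_i^*}_{p'}$.
\item[\emph{(b)}] The columns of the Brauer table of $G/K_i$ which belong to $q$-elements of $M_i/K_i$ correspond to the columns of the Brauer table of $H/K_i^*$ which belong to $q$-elements of $L_i/K_i^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a maximal chain $\rad{p}{G}=K_1<\cdots<K_{r+1}=G$ of saturated subgroups. Let $M_i/K_i$ be a minimal normal subgroup of $G/K_i$ contained in $K_{i+1}/K_i$. It is not a $p$-group, as $K_i$ is saturated. Since $K_i<\widehat{M_i}\leq K_{i+1}$, maximality gives $\widehat{M_i}=K_{i+1}$, and so $K_{i+1}/M_i$ is a $p$-group. Thus the subgroups $K_i$ and $M_i$ are terms of a chief series of $G$ in which all the other factors are $p$-groups.

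The subgroups $K_i^*$ form a maximal chain of saturated subgroups of $H$, and we choose the $L_i$ in the same way. Now $M_i/K_i$ and $K_{i+1}/K_i$ have the same $p$-regular elements, and their orders have the same $p'$-part. The same is true of $L_i/K_i^*$ and $K_{i+1}^*/K_i^*$. So both assertions follow from Proposition \ref{lattice} and Lemma \ref{qelements}.
\end{proof}

\section{Proof of Theorems \ref{teoA} and \ref{teoB}}

We have to show that the loss of the $p$-part of the order does not allow a power of a member of $\E_q$ to be confused with a chief factor whose Sylow $q$-subgroups are elementary abelian. This is the content of Proposition \ref{key}, for which we need one arithmetical observation.

\begin{lemma}
\label{cube}
If $S\in\E_q$, then $\abs{S}_{p'}$ is not a perfect cube.
\end{lemma}

\begin{proof}
It is enough to find coprime divisors $u$ and $v$ of $\abs{S}$, neither of them a cube, with $\gcd(u,\abs{S}/u)=\gcd(v,\abs{S}/v)=1$, because $p$ divides at most one of them. For $Ru$, $J_4$, ${}^2F_4(2)'$ and $Th$ we take $(u,v)=(7,13)$, $(5,7)$, $(25,13)$ and $(13,19)$, respectively.

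For ${}^2F_4(s)$ with $s=2^f\geq32$, we take $u=(s-1)^2$ and $v=(s^2+1)^2$. As $s$ is even and $3\nmid s^2+1$, each of $s-1$ and $s^2+1$ is coprime to all the other factors in the order formula. It remains to see that $s-1$ and $s^2+1$ are not cubes. Otherwise $y^3\pm1=(y\pm1)(y^2\mp y+1)$ would be a power of $2$ for some integer $y>1$. This is impossible, since the second factor is odd and larger than $1$.
\end{proof}

\begin{proposition}
\label{key}
Let $S\in\E_q$, and let $T$ be a non-abelian simple group with elementary abelian Sylow $q$-subgroups. Then $(\abs{T}_{p'})^m\neq(\abs{S}_{p'})^n$ for all positive integers $m$ and $n$.
\end{proposition}

\begin{proof}
Suppose that equality holds, and write $\abs{T}_q=q^k$. Comparing $q$-parts we get $km=3n$, so $(\abs{T}_{p'})^3=(\abs{S}_{p'})^k$. By Lemma \ref{cube}, $k=3j$ for some integer $j\geq1$, and therefore
\begin{equation}
\label{equal}
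\abs{T}_{p'}=(\abs{S}_{p'})^j.
\end{equation}
We now go through the possibilities in Lemma \ref{simple}.

Assume first that $T=\op{PSL}_2(q^{3j})$. Then $\abs{T}<q^{9j}$, so $\abs{S}_{p'}<q^9$ by (\ref{equal}). For $S={}^2F_4(s)$ with $s\geq32$ this fails, because $s^{12}$ and $s^4-s^2+1$ are coprime divisors of $\abs{S}$ and both exceed $3^9$. For the other four groups, the displayed orders show that the inequality holds only when $S={}^2F_4(2)'$, $q=3$ and $p=2$. In that case $7$ divides $27^{2j}-1$, so it divides $\abs{T}_{p'}$, but it does not divide $\abs{S}$. This contradicts (\ref{equal}).

Hence $q=5$, $S=Th$ and $j=1$, and (\ref{equal}) says that
\begin{equation}
\label{parts}
\abs{T}_r=\abs{Th}_r\quad\text{for every prime } r\neq p.
\end{equation}

In case (i) of Lemma \ref{simple}, the prime $11$ divides $\abs{T}$ but not $\abs{Th}$, while $31$ divides $\abs{Th}$ but not $\abs{T}$. So (\ref{parts}) fails for one of these two primes.

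In case (ii), let $u$ be the odd part of $t^2+1$. Then $u>1$, and $5\nmid u$ because $t^2+1\equiv2\pmod5$. Moreover, all the prime divisors of $u$ are congruent to $1$ modulo $4$. If $p\nmid u$, then $u$ divides $\abs{Th}$ by (\ref{parts}), which forces $u=13$ and $t=5$, a contradiction. So $p$ divides $t^2+1$, and in particular $p\neq\ell$. Now (\ref{parts}) gives $t^N=\abs{Th}_{\ell}$, and since $N\geq6$ this number is $2^{15}$ or $3^{10}$. As $t\equiv\pm1\pmod5$, it follows that $t$ is a power of $4$ or of $9$, respectively. But $2^{15}$ is not a power of $4$, and $9^6>3^{10}$.

In case (iii), Zsigmondy's theorem provides, for each $i\in\{5,8,10\}$, a prime $r_i$ modulo which $t$ has order $i$. These three primes are distinct, they divide $\abs{T}$, and $r_i\equiv1\pmod i$. No prime divisor of $\abs{Th}$ is congruent to $1$ modulo $8$, so $r_8=p$ by (\ref{parts}). Then both $r_5$ and $r_{10}$ divide $\abs{Th}$. However, $31$ is the only prime divisor of $\abs{Th}$ which is congruent to $1$ modulo $5$. This contradiction completes the proof.
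\end{proof}

\begin{proof}[Proof of Theorem \ref{teoB}]
Suppose that $G$ has abelian Sylow $q$-subgroups. Then (\ref{central}) holds. Assume that a chief factor $M/K$ satisfies (a) and (b). By (b), its order is divisible by $q$ and is not a prime power. So $M/K\cong T^m$, where $T$ is a non-abelian simple group of order divisible by $q$. By (a) and Lemma \ref{orders} (b), applied in $G/K$, every non-trivial $q$-element of $M/K$ has order $q$. Thus the Sylow $q$-subgroups of $T$ are elementary abelian, and (b) contradicts Proposition \ref{key}.

Conversely, suppose that $G$ satisfies (\ref{central}) and has non-abelian Sylow $q$-subgroups. By Theorem \ref{nst}, some $S\in\E_q$ is a composition factor of $G$. Hence every chief series of $G$ has a factor $M/K\cong S^n$. This factor satisfies (b). It also satisfies (a) by Lemma \ref{orders} (a), since the Sylow $q$-subgroups of $S$ have exponent $q$.
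\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
Let $G$ and $H$ have the same Brauer table. Assume, for a contradiction, that the Sylow $q$-subgroups of $H$ are abelian and those of $G$ are not. Then $H$ satisfies (\ref{central}). Since $q\neq p$, so does $G$, by Lemmas \ref{qelements} and \ref{sambale}.

Take chief series of $G$ and $H$ as in Proposition \ref{chief}. By the second paragraph of the previous proof, some $M_i/K_i$ has properties (a) and (b) of Theorem \ref{teoB}. Corresponding columns generate the same field, so Proposition \ref{chief} shows that the chief factor $L_i/K_i^*$ of $H$ has both properties too. This contradicts Theorem \ref{teoB} for $H$.
\end{proof}

\begin{example}
Condition (b) in Theorem \ref{teoB} is needed because the obvious invariants of the $q$-elements do not separate the two cases. Let $q=3$, and consider ${}^2F_4(2)'$ and $\op{PGL}_2(27)$. In both groups a Sylow $3$-subgroup has order $27$, and the non-trivial $3$-elements form a single rational class of size prime to $3$. The Sylow $3$-subgroups are abelian only in the second group.
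\end{example}

\begin{example}
\label{samep}
Theorem \ref{teoA} is false for $q=p=2$, even among groups with no non-trivial normal $2$-subgroup. Let $G$ and $H$ be the Frobenius groups of order $72$ with kernel $C_3\times C_3$ and complements $C_8$ and $Q_8$, respectively. Each has two $2$-regular classes, and the rows of its $2$-Brauer character table are $(1,1)$ and $(8,-1)$. Only $G$ has abelian Sylow $2$-subgroups.
\end{example}

\section{Some consequences on abelian Sylow and Hall subgroups}

We now recover the isomorphism type of an abelian Sylow $q$-subgroup. As in \cite{KS}, the starting point is Theorem \ref{ks}. The simple factors which occur there need not be identified, since Lemma \ref{orders} gives the exponents of their Sylow subgroups directly. For an abelian $q$-group $A$, we denote by $\Omega_k(A)$ the subgroup of elements of order dividing $q^k$.

\begin{proof}[Proof of Theorem \ref{teoC}]
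By Theorem \ref{teoA}, both groups have abelian Sylow $q$-subgroups. Since $p\neq q$, the subgroup $\rad{q'}{G}$ is the largest saturated subgroup of $G$ of order prime to $q$, and likewise for $H$. So these two subgroups correspond under Proposition \ref{lattice}, and we may assume that $\rad{q'}{G}=\rad{q'}{H}=1$. By Theorem \ref{ks},
$$\res{q'}{G}=A\times D\quad\text{and}\quad\res{q'}{H}=B\times E,$$
where $A=\rad{q}{G}$ and $B=\rad{q}{H}$ are abelian, and $D$ and $E$ are direct products of non-abelian simple groups. It suffices to show that $A\cong B$, and that $D$ and $E$ have isomorphic Sylow $q$-subgroups. By Lemmas \ref{qelements} and \ref{orders} (b), corresponding $q$-elements have the same order. This holds for $G$ and $H$, and also for $G/K$ and $H/K^*$ whenever $K$ is saturated.

Fix $k\geq1$, and let $K=\widehat{\Omega_k(A)}$. By Proposition \ref{lattice}, $\abs{K^*}_{p'}=\abs{\Omega_k(A)}$, and every $q$-element of $K^*$ has order dividing $q^k$. In particular $K^*$ is a $\{p,q\}$-group, so it is soluble. Hence $\res{q'}{K^*}$ is a soluble normal subgroup of $B\times E$, and thus it lies in $B$. It follows that $\Omega_k(B)$ contains a Sylow $q$-subgroup of $K^*$, so $\abs{\Omega_k(A)}\leq\abs{\Omega_k(B)}$. By symmetry, equality holds. As $k$ is arbitrary, $A\cong B$.

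Now take chief series as in Proposition \ref{chief}. The non-abelian chief factors of $G$ of order divisible by $q$ account for exactly the simple direct factors of $D$. So a Sylow $q$-subgroup of $D$ is isomorphic to the direct product of Sylow $q$-subgroups of the non-abelian factors $M_i/K_i$. The same holds for $E$ and the factors $L_i/K_i^*$.

By Burnside's $p^aq^b$-theorem, a chief factor is non-abelian if and only if the $p'$-part of its order has at least two prime divisors. Therefore $M_i/K_i$ is non-abelian if and only if $L_i/K_i^*$ is. In that case the Sylow $q$-subgroups of both factors are homocyclic or trivial, by Lemma \ref{simple}. They have the same order by Proposition \ref{chief} (a), and the same exponent by Proposition \ref{chief} (b). Hence they are isomorphic, and the proof is complete.
\end{proof}

Finally, we pass from Sylow to Hall subgroups. By \cite[Theorem B]{BFM}, a group has a nilpotent Hall $\pi$-subgroup if and only if, for any two distinct primes $q,r\in\pi$, the class sizes of its $q$-elements are not divisible by $r$.

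\begin{corollary}
\label{hall}
Let $\pi$ be a set of primes with $p\notin\pi$, and let $G$ and $H$ be groups with the same $p$-Brauer character table. If $G$ has an abelian Hall $\pi$-subgroup $U$, then $H$ has a Hall $\pi$-subgroup isomorphic to $U$.
\end{corollary}

\begin{proof}
By Lemmas \ref{qelements} and \ref{sambale}, the class size condition above passes from $G$ to $H$. So $H$ has a nilpotent Hall $\pi$-subgroup $V$. For each $q\in\pi$, the Sylow $q$-subgroups of $U$ and $V$ are isomorphic by Theorem \ref{teoC}. Since $U$ and $V$ are nilpotent, $U\cong V$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{N2} G. Navarro, What do the modular characters know? (Question C and Theorem B are quoted here following \cite{Sa}.)
\end{thebibliography}

\end{document}
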